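\documentclass{amsart}
\usepackage{amssymb,enumerate,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{nota}[thm]{Notation}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\newcommand{\Tt}{\mathbb{T}^2_{\theta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\title{Quantum ergodicity on non-commutative tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every irrational non-commutative two-torus carries quantum ergodic Riemannian metrics. They exist in the conformal class of every flat metric, arbitrarily close to that metric in the $C^\infty$ topology. For these metrics, almost all eigenfunctions of the Laplace-Beltrami operator, in any eigenbasis, are microlocally equidistributed. This settles, in dimension two, the existence part of a question of Lee and Ponge. The mechanism is non-commutative: high frequency waves branch along a directed tree, and the irrationality of the angle destroys their coherence.
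\end{abstract}

\maketitle

\section{Introduction}

We first recall what heat asymptotics and ergodicity say about eigenfunctions on a manifold. We then turn to the same question on the non-commutative torus and state our answer.

\subsection{Shnirelman theorem in the classical geometry}

Let $(\varphi_\ell)$ be an orthonormal eigenbasis of the Laplace-Beltrami operator of a closed Riemannian manifold. The leading term of the heat expansion shows that the densities $|\varphi_\ell|^2$ are uniformly distributed on average. If the geodesic flow is ergodic, then no averaging is needed: along a subsequence of density one, individual eigenfunctions become uniformly distributed, even in phase space. This is the theorem of Shnirelman, Zelditch and Colin de Verdi\`ere \cite{Sh,Ze87,CdV}.

The theorem does not apply to a metric close to a flat one on the ordinary torus, since KAM tori prevent ergodicity. See \cite{Go} for the failure of quantum ergodicity in the KAM regime.

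\subsection{Quantum ergodicity in the non-commutative geometry}

The spectral geometry of the curved non-commutative torus $\Tt$ began with the conformal deformations of flat metrics \cite{CT,CM}. Ha and Ponge \cite{HP} defined the Laplace-Beltrami operator $\Delta_g$ of a general metric. It is self-adjoint for $\langle a,b\rangle_\nu=\tau(a^*\nu b)$, where $\nu$ is the density of $g$. Sukochev and Zanin \cite{SZ} expanded the localised heat trace in terms of local invariants $I_k$, the first of which is proportional to $\nu$.

These invariants describe averages over the spectrum. Lee and Ponge \cite{LP} call $\Delta_g$ \emph{quantum ergodic} if, for every orthonormal eigenbasis $(\varphi_\ell)$, there is a set of indices of density one along which $\langle\varphi_\ell,P\varphi_\ell\rangle_\nu$ converges to the limit of its Ces\`aro means, for every pseudo-differential operator $P$ of order zero. They show that the flat Laplacian is not quantum ergodic and pose the following problem \cite[Question 4.24]{LP}.

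\begin{prob}\label{problem}
Determine the metrics on a non-commutative torus for which $\Delta_g$ is quantum ergodic.
\end{prob}

To our knowledge, no example was known on an irrational torus. The classical proof is not available there, because the principal symbol is operator-valued and does not generate a flow on the algebra of symbols.

\subsection{Main result}

For a constant metric $g_0$, let $|\xi|$ be the dual norm on $\R^2$ and let $d\hat\xi$ be the rotation invariant probability measure on $\{|\xi|=1\}$.

\begin{thm}\label{main}
Let $\theta/2\pi$ be irrational and let $g_0$ be a constant metric. There exist a self-adjoint $y\in C^\infty(\Tt)$ and $\epsilon_0>0$ such that, for every $0<\epsilon<\epsilon_0$, the Laplace-Beltrami operator of
$$g=e^{-2\epsilon y}g_0$$
is quantum ergodic. That is, for every orthonormal eigenbasis $(\varphi_\ell)$ there is a set of indices of density one along which
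$$\langle\varphi_\ell,P\varphi_\ell\rangle_\nu\to\Omega(P):=\frac1{\tau(\nu)}\int_{|\xi|=1}\tau(\rho_0(\xi)\nu)\,d\hat\xi$$
for every classical pseudo-differential operator $P$ of order zero with principal symbol $\rho_0$.
\end{thm}

In particular, $\langle\varphi_\ell,x\varphi_\ell\rangle_\nu\to\tau(xI_0)/\tau(I_0)$ for $x\in C(\Tt)$. So almost every single eigenfunction recovers the first local invariant.

The element $y$ takes the values $0$ and $1$ on two \emph{zones}. It passes from one value to the other across three closed \emph{walls}, whose classes $v_1,v_2,v_3\in\Z^2$ add up to zero. On the ordinary torus such walls must intersect, but on $\Tt$ they can be made disjoint. A wave is refracted or reflected by each wall that it meets, and inside a zone it splits between the available exits. Its possible momenta form a directed tree, so two branches never meet again. Each refraction multiplies the $m$-th transverse Fourier mode by $e^{im\theta\lfloor M\rfloor}$, where $M$ is the jump of momentum. These phases equidistribute and turn the quantum evolution into an ergodic random walk.

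\subsection{Connections to earlier works}

Quantum ergodicity was formulated for $C^*$-dynamical systems in \cite{Ze96} and for spectral triples in \cite{HM}. Both take ergodicity as a hypothesis. The closest geometric result is that of Jakobson, Safarov and Strohmaier \cite{JSS} on discontinuous metrics, where rays split at an interface and the recombination of branches is the main difficulty. In our setting rays split although the metric is smooth.

Several ideas come from elsewhere. Absence of back-scattering was used for quantum ergodicity on graphs in \cite{An,BW}, and equidistribution of edge phases appears in \cite{BG}. Section \ref{rays section} uses the expansion and distortion argument of \cite{SS}. Section \ref{escape section} is a version of the Fermi golden rule. The last section follows the semiclassical measure approach of \cite{GL}.

We note three features of Theorem \ref{main}.
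\begin{itemize}
\item It has no dynamical hypothesis and no Diophantine condition.
\item It concerns the conformal deformations of \cite{CT,CM}, in every flat conformal class.
\item Its metrics converge to $g_0$ in $C^\infty$, where classical ergodicity is excluded by KAM theory.
\end{itemize}
We do not obtain the full classification asked for in Problem \ref{problem}, and we do not treat higher dimensions.

\section{Preliminaries}

The algebra $C(\Tt)$ is generated by unitaries $e_n$, $n\in\Z^2$, with
$$e_me_n=e^{\frac{i\theta}2m\wedge n}e_{m+n},\qquad m\wedge n=m_1n_2-m_2n_1.$$
Its trace is $\tau(e_n)=\delta_{n,0}$. We write $\cM=L_\infty(\Tt)$ and $L_2=L_2(\Tt)$, with $\langle a,b\rangle=\tau(a^*b)$. Elements of $\cM$ act on $L_2$ by left multiplication. They are exactly the bounded operators commuting with right multiplications. Set $D_le_n=n_le_n$ and $\alpha_\zeta(e_n)=e^{i\zeta\cdot n}e_n$. We write $D_l(b)$ for the derivative of an element $b$. A pseudo-differential operator of order zero is bounded, and $Pe_n=(\rho_0(n)+O(|n|^{-1}))e_n$ with $\rho_0$ homogeneous of degree zero \cite[Section 2.2]{LP}.

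Let $(\cdot,\cdot)$ be the inner product of the norm $|\cdot|$. It also defines the operators $(a,D)$ and $|D|^2$. For $g=k^{-2}g_0$, the densities of \cite{HP} and \cite{SZ} both equal $\nu=k^{-2}\sqrt{\det g_0}$, and
$$A:=\nu^{\frac12}\Delta_g\nu^{-\frac12}=k|D|^2k.$$
Conjugation by $\nu^{1/2}$ preserves the pseudo-differential operators and the functional $\Omega$. Hence we may work with an orthonormal eigenbasis $A\psi_\ell=\lambda_\ell\psi_\ell$ of $L_2$. By the min-max principle, $\#\{\lambda_\ell\le h^{-2}\}\asymp h^{-2}$.

For smooth $b$ and $\beta\in C_c^\infty(\R^2)$, Fourier expansion of $b$ gives, in operator norm,
\begin{equation}\label{commutator}
[\beta(hD),b]=h\sum_lD_l(b)(\partial_l\beta)(hD)+O(h^2).
\end{equation}

\begin{fact}\label{K fact}
\begin{enumerate}[{\rm (a)}]
\item There are smooth projections of arbitrarily small trace which act as the identity on all functions of $e_{(1,0)}$ supported in some arc around $1$ {\rm (}Powers-Rieffel projections \cite{R81}{\rm )}. If $\tau(p)\le\tau(p')$, then the projection $p$ is unitarily equivalent to a subprojection of $p'$ \cite{R83}. For smooth projections the unitary can be chosen smooth.
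\item A non-zero hereditary subalgebra $J\subset C(\Tt)$ has real rank zero \cite{EE,BP}, and $K_1(J)\to K_1(C(\Tt))$ is an isomorphism \cite{Br}.
\item If an ideal $J\subset E$ and the quotient $E/J$ have real rank zero, and the exponential map $K_0(E/J)\to K_1(J)$ vanishes, then projections lift from $E/J$ to $E$ {\rm (}\cite{BP}, \cite[Proposition 4]{LR}{\rm )}.
\end{enumerate}
\end{fact}

We also use the one-dimensional Maslov canonical operator \cite{MF,Du}.

\begin{fact}\label{maslov}
Let $P_h$ be a semiclassical differential operator on an interval $I$ with Weyl symbol $p(x,\zeta)+O(h^2)$, where $p$ is real. Let $(x(t),\zeta(t))$, $t\in\mathcal T$, be an injective Hamiltonian trajectory in $\{p=0\}$. There are linear maps $\cF_h:C_c^\infty(\mathcal T)\to C_c^\infty(I)$ such that, in $L_2(I,dx/2\pi)$, we have $\|\cF_h\phi\|\to\|\phi\|$ and
$$f(x)(hD_x)^l\cF_h\phi=\cF_h(f\zeta^l\phi)+O(h),\qquad h^{-1}P_h\cF_h\phi=\cF_h(-i\dot\phi)+O(h)$$
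for smooth $f$ and $l\ge0$. On a part of the trajectory where $\zeta$ is constant, $\cF_h\phi$ equals $(2\pi/|\dot x|)^{1/2}e^{i\zeta x/h}\phi(t(x))$, up to a unimodular constant and $O(h)$. All this is locally uniform in smooth families.
\end{fact}

\section{Definition of the metric}

\subsection{Directions of the walls}

Take $v_1=(1,0)$, $v_2=(N,1)$, $v_3=(-N-1,-1)$, with indices modulo $3$. Then $\sum_jv_j=0$ and $v_j\wedge v_{j+1}=1$. Let $\gamma_j$ be the polar angle of $v_j$ for $(\cdot,\cdot)$. Modulo $\pi$, the angles $\gamma_2-\gamma_1$ and $\gamma_3-\gamma_1$ are distinct, non-zero, and both asymptotic to the same multiple of $1/N$. So we may fix $N$ such that
\begin{equation}\label{angles}
2\gamma_a-\gamma_b-\gamma_c\notin\tfrac\pi2\Z\quad\text{whenever }a\notin\{b,c\}.
\end{equation}

\subsection{Networks}

Let $\delta>0$ be small and $I=(-2\delta,2\delta)$. Fix a smooth function $Y$ with $Y=0$ on $(-\infty,-\delta]$, $Y=1$ on $[\delta,\infty)$ and $Y'>0$ in between. A function $f$ on a subinterval of $(-\pi,\pi)$ is extended by zero and regarded as a function of $e^{ix}$. This defines $f(e_v)$.

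A \emph{network} consists of a smooth self-adjoint $y$ and smooth unitaries $u_1,u_2,u_3$ with the following properties.
\begin{enumerate}[{\rm (1)}]
\item The homomorphisms $\pi_j(f)=u_jf(e_{v_j})u_j^*$, $f\in L_\infty(I)$, have mutually orthogonal ranges.
\item $y\pi_j(f)=\pi_j(Yf)$ for all such $f$.
\item $y(1-\sum_j\pi_j(1_I))$ is a projection.
\end{enumerate}

\begin{lem}\label{network lemma}
For sufficiently small $\delta$, a network exists.
\end{lem}

\begin{proof}
Put $I_r=(-r\delta,r\delta)$. The pair $(e_{v_j},e_{v_{j+1}})$ satisfies the same relation as $(e_{(1,0)},e_{(0,1)})$. So Fact \ref{K fact}(a) provides $\delta$ and $u_j$ for which (1) holds with $I_5$ in place of $I$.

Let $\tilde Y\in C_c^\infty(I_5)$ equal $Y$ on $I_4$ and decrease to $0$ on $[4\delta,5\delta)$. Set
$$b=\sum_j\pi_j(\tilde Y),\quad Q=\sum_j\pi_j(1_{I_3}),\quad J=\{X\in C(\Tt):XQ=QX=0\}.$$
The element $b'=b(1-Q)\in\cM$ multiplies $J$, and $b'-b'^2\in J$. Thus $b'$ is a projection modulo $J$ in the algebra $J+\mathbb{C}b'$. The class of $e^{2\pi ib'}$ in $K_1(C(\Tt))$ is $-\sum_j[e_{v_j}]$, which is zero because $\sum_jv_j=0$. By Fact \ref{K fact}(b),(c), $b'+X$ is a projection for some $X\in J$. Hence $y_1=b+X$ satisfies (2) and $y_1-y_1^2=w$, where $w=\sum_j\pi_j(Y-Y^2)$.

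It remains to make $y_1$ smooth. Take a real $f\in C_c^\infty(I_3)$ with $f=1$ on $I$, and put $\phi=1-\sum_j\pi_j(f)$. Then $X=\phi X\phi$. Let $y_2=b+\phi X'\phi$, where $X'$ is smooth, self-adjoint and close to $X$. Then $y_2$ satisfies (2). The element $r=y_2-y_2^2-w$ is smooth and small, commutes with $y_2$, and annihilates every $\pi_j(1_I)$. Therefore $y=\frac12+(y_2-\frac12)(1-4r)^{-1/2}$ is smooth and satisfies (2) and (3).
\end{proof}

Given a network, set $k=e^{\epsilon y}$, $k(x)=e^{\epsilon Y(x)}$, $k_0=1$ and $k_1=e^\epsilon$. The \emph{zones} are the spectral projections $q_i=1_{\{i\}}(y)$, $i=0,1$. The \emph{walls} are $W_j=\pi_j(1_{(-\delta,\delta)})$. These five projections add up to $1$. The \emph{collars} are the intervals $C_0=(-2\delta,-\delta)$ and $C_1=(\delta,2\delta)$, so that $\pi_j(1_{C_i})\le q_i$.

A \emph{cutoff} for the zone $i$ is an element $\chi=q_i(1-\sum_j\pi_j(f))$, where $f\in C_c^\infty(I)$, $0\le f\le1$, and $f=1$ near $[-\delta,\delta]$. It is smooth, since $q_i$ can be replaced in this formula by $1-y$ or $y$. Let $\cS_i$ be the space of smooth $w$ with $w=\chi w$ for some cutoff. It is dense in $q_iL_2$.

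\begin{lem}\label{commutant}
The commutant of $k$ in $\cM$ is $q_0\cM q_0\oplus q_1\cM q_1\oplus\bigoplus_j\pi_j(L_\infty(-\delta,\delta))$.
\end{lem}

\begin{proof}
If $b$ commutes with $y$, then $b'=u_j^*W_jbW_lu_l$ satisfies $Y(e_{v_j})b'=b'Y(e_{v_l})$. For $j\ne l$, the map $f\otimes f'\mapsto f(e_{v_j})f'(e_{v_l})$ identifies $L_2(\mathbb T^2)$ with $L_2$. Since $Y$ is injective on $(-\delta,\delta)$, the function corresponding to $b'$ is supported on the diagonal, so $b'=0$. For $j=l$, the element $b'$ commutes with $e_{v_j}$. As $\theta/2\pi$ is irrational, it is a function of $e_{v_j}$.
\end{proof}

Let $\mathbb E$ be the trace preserving conditional expectation onto this commutant. Put $B_j=D(u_j)u_j^*$, a pair of self-adjoint elements, and define the $\R^2$-valued function $\mathsf B_j$ by $W_j\mathbb E(B_j)=\pi_j(\mathsf B_j)$. The formula
$$\Lambda_jf=u_j\sum_{m\in\Z}f_m(e_{v_j})e_{mv_{j+1}}$$
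defines an isometry from $L_2(I,dx/2\pi;\ell_2)$ onto $\pi_j(1_I)L_2$. For $a\in\R^2$ and smooth compactly supported $f$,
\begin{equation}\label{chart}
(a,D)\Lambda_jf=\Lambda_j\cD_jf+(a,B_j)\Lambda_jf,\qquad(\cD_jf)_m=\big((a,v_j)D_x+m(a,v_{j+1})\big)f_m.
\end{equation}

\section{Definitions and notations}

\subsection{Rays}

A \emph{state} is a pair $s=(i,\xi)$ with $i\in\{0,1\}$ and $\xi\in\R^2$. We write $\xi_s=\xi$. Its \emph{energy} is $k_i^2|\xi|^2$ and its \emph{velocity} is $a_s=k_i^2\xi$. The wall $j$ is \emph{outgoing} for $s$ if $(-1)^i(\xi,v_j)>0$, and \emph{incoming} if this number is negative. The rays in the wall $j$ are the solutions of
\begin{equation}\label{flow}
\dot x=k(x)^2(\xi,v_j),\qquad\dot\xi=-k(x)k'(x)|\xi|^2v_j.
\end{equation}
They preserve $k(x)^2|\xi|^2$ and the component of $\xi$ orthogonal to $v_j$.

Almost every state $s$ is one end of such a ray. Let $\iota_js$ be the other end. The involution $\iota_j$ is either a \emph{refraction} into the other zone according to Snell's law, or a mirror \emph{reflection} within the zone $0$. Join $s$ to $\iota_js$ by an edge, directed along the ray.

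A reflection occurs only if $\xi$ is within an angle $O(\sqrt\epsilon)$ of $v_j^\perp$. For small $\epsilon$ this has two consequences. First, at most one of the three edges at a state is a reflection. Second, since $\sum_j(\xi,v_j)=0$, almost every state has either exactly one incoming wall or exactly one outgoing wall. For this \emph{lone} wall, $|(\xi,v_j)|$ is the largest of the three, so its edge is a refraction.

\subsection{Transport in a zone}

Fix a zone $q=q_i$ and a vector $a$ with all $(a,v_j)\ne0$. Incoming and outgoing walls are those of the state $(i,a)$. For $w,w''\in qL_2$, write $\cA w=w''$ if $\langle(a,D)w',w\rangle=\langle w',w''\rangle$ for all $w'\in\cS_i$.

\begin{lem}\label{zone lemma}
\begin{enumerate}[{\rm (a)}]
\item The domain of $\cA$ is spanned by vectors of two kinds. The first are $w=\chi w\in{\rm Dom}(a,D)$, for which $\cA w=q(a,D)w$. The second are $\Lambda_jf$, where $f$ and $\cD_jf$ lie in $L_2(C_i;\ell_2)$ and $f$ vanishes near $|x|=2\delta$. For these, $\cA\Lambda_jf=\Lambda_j\cD_jf+q(a,B_j)\Lambda_jf$.
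\item Let $\Gamma_jw\in\ell_2$ be the boundary value of $(|(a,v_j)|/2\pi)^{1/2}\Lambda_j^*w$ at $|x|=\delta$. Let $\Gamma_-$ and $\Gamma_+$ collect these values over the incoming and outgoing walls. Then
\begin{equation}\label{green}
\langle w',\cA w\rangle-\langle\cA w',w\rangle=i\langle\Gamma_-w',\Gamma_-w\rangle-i\langle\Gamma_+w',\Gamma_+w\rangle.
\end{equation}
\item The restriction $\cA^0$ of $\cA$ to $\ker\Gamma_-$ generates a contraction semigroup $Z_t=e^{-it\cA^0}$. Its adjoint is the restriction of $\cA$ to $\ker\Gamma_+$. The operators $Z_t$ depend strongly continuously on $a$.
\item For $\Im z=\eta>0$ and every $f$, there is a unique $w=\cV(z)f$ with $\cA w=zw$ and $\Gamma_-w=f$. It satisfies $2\eta\|w\|^2=\|f\|^2-\|\Gamma_+w\|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w$ be in the domain. Testing with $\chi w'$, $w'$ smooth, shows that $\chi w\in{\rm Dom}(a,D)$. Testing with $\Lambda_jf$ shows that $\cD_j\Lambda_j^*w\in L_2(C_i;\ell_2)$. Together with \eqref{chart}, this gives (a).

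The operator $\cD_j$ is conjugate to $(a,v_j)D_x$ by a diagonal unitary. So the boundary values exist and can be prescribed arbitrarily. Vectors of the first kind are graph limits of vectors in $\cS_i$, and contribute no boundary term. For two vectors of the second kind in the same collar, \eqref{green} is integration by parts. For different collars, its left hand side is a bounded form which vanishes on compactly supported smooth functions, hence identically. This proves (b).

The description of the adjoint follows from (a) and (b), and the Lumer-Phillips theorem gives the semigroup. Within each sector of values of $a$, the vectors of $\cS_i$ and the smooth vectors of the second kind with finitely many modes and $\Gamma_-=0$ span a common core. On it $\cA^0$ is linear in $a$, so the Trotter-Kato theorem gives continuity. Finally, (d) follows from (b) and (c).
\end{proof}

Right multiplications satisfy
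\begin{equation}\label{covariance}
\cA(we_n)=\big(\cA w+(a,n)w\big)e_n,\qquad\Gamma_j(we_n)=\varrho_j(n)\Gamma_jw.
\end{equation}
Here $\varrho_j(lv_j+l'v_{j+1})$ is a unitary sending each basis vector $\delta_m$ to a multiple of $\delta_{m+l'}$. Thus $Z_t$, extended by zero, is the product of an element of $\cM$ and $e^{-it(a,D)}$. In particular, $Z_t^*Z_t$ and $Z_tZ_t^*$ belong to $q\cM q$, and both have trace $\|Z_tq\|^2$.

\subsection{The wave on the tree}

Call a state $s_0=(i,\xi)$ \emph{generic} if all compositions of the $\iota_j$ are defined and analytic near it, and its connected component is a trivalent tree. We regard $s_0$ as the root. A vertex $s\ne s_0$ has a depth $|s|$, a parent $s^-$ and a wall $j=j(s)$ joining them. Write
$$\xi_s=\xi_{s^-}+M_sv_j.$$
The function $M_s$ of the root momentum $\xi$ is analytic and homogeneous of degree one. Let $\cA_s$ and $\cV_s$ be the operators of Lemma \ref{zone lemma} for the zone of $s$ and $a=a_s$.

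\begin{nota}\label{wave}
Fix $b\in\cS_i$, $\Im z=\eta>0$, and \emph{phases} $\omega=(\mu_s,\vartheta_s)_{s\ne s_0}$ with $\mu_s\in[0,1]$ and $\vartheta_s\in\R/2\pi\Z$. Set $\kappa_{s_0}=0$, $\kappa_s=\kappa_{s^-}+\mu_sv_j$ and
$$w_{s_0}=(\cA^0_{s_0}-z)^{-1}b.$$
If the edge is directed from $s$ to $s^-$, set $w_s=0$. Otherwise, let $(x(t),\xi(t))$, $0\le t\le T_s$, be its ray inside the wall, and set
$$w_s=\cV_s\big(z+(a_s,\kappa_s)\big)\big(e^{im\vartheta_s}f_{s,m}\big)_{m\in\Z}.$$
The input is placed in the wall $j$, it is zero in any other incoming wall, and
$$f_{s,m}=\exp\Big(izT_s-i\int_0^{T_s}k(x)^2\big(\xi(t),mv_{j+1}-\kappa_{s^-}+\mathsf B_j(x)\big)dt\Big)(\Gamma_jw_{s^-})_m.$$
\end{nota}

The vector $f_s$ depends only on the phases of the ancestors of $s$. A refraction takes a time bounded from below, and no two consecutive edges are reflections. So Lemma \ref{zone lemma}(d) gives, uniformly in $\omega$,
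\begin{equation}\label{decay}
\sum_{|s|=N}\|w_s\|^2\le Ce^{-cN},
\end{equation}
with constants depending on $s_0$, $b$ and $z$.

\section{Strategy}

Section \ref{rays section} establishes the properties of the rays.

\begin{thm}\label{rays}
The following holds for sufficiently small $\epsilon$.
\begin{enumerate}[{\rm (i)}]
\item Almost every state is generic.
\item If the edge from $s^-$ to $s$ is a refraction, then $M_s$ does not coincide, on any open set, with a linear combination of the coordinates of $\xi$ and the functions $M_{s'}$ of the ancestors $s'$ of $s$.
\item A measurable function of the state which is invariant under $\iota_1,\iota_2,\iota_3$ is almost everywhere a function of the energy.
\end{enumerate}
\end{thm}

Section \ref{escape section} shows that, for a suitable network, no wave stays in a zone forever. This property does not involve $\epsilon$.

\begin{thm}\label{escape}
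There is a network such that $\|Z_tq_i\|\to0$ as $t\to\infty$, for $i=0,1$ and almost every $a$.
\end{thm}

Section \ref{resolvent section} compares the resolvent of $A$ with the wave on the tree. For a zone $i$ and $n\in\Z^2$, put
$$H=\tfrac h2\big(A-k_i^2|n|^2\big),\qquad R=(H-z)^{-1},\qquad\omega(n)=\big(\{M_s(n)\},\,\theta\lfloor M_s(n)\rfloor\big)_{s\neq s_0}.$$

\begin{thm}\label{resolvent}
Let $(i,\xi)$ be generic. Let $b\in\cS_i$, $c=c^*\in\cS_i$ and $\beta\in C_c(\R^2)$. Along every sequence with $h\to0$, $hn\to\xi$ and $\omega(n)\to\omega$ coordinatewise,
$$\big\langle R(be_n),c\beta(hD)R(be_n)\big\rangle\to\sum_s\beta(\xi_s)\langle w_s,cw_s\rangle.$$
\end{thm}

In Section \ref{decoherence section} we average over the phases and obtain the key estimate.

\begin{thm}\label{decoherence}
Take the network of Theorem \ref{escape}. Let $c=c^*\in\cS_i$ with $\tau(c)=0$. Let $\beta$ be real, smooth and compactly supported in one component of $\{\xi:\prod_j(\xi,v_j)\ne0\}$. Then
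$$\lim_{h\to0}h^2\sum_\ell|\langle\psi_\ell,c\beta(hD)\psi_\ell\rangle|^2=0.$$
\end{thm}

This reduces the semiclassical limits of eigenfunctions to scalar functions of the state. Theorem \ref{rays}(iii) then completes the proof in Section \ref{final section}.

\section{Geometry of the rays}\label{rays section}

\begin{proof}[Proof of Theorem \ref{rays}{\rm (i),(ii)}]
Fix the energy. Consider a path $s_0,\dots,s_N$ through walls $j_1,\dots,j_N$ with $j_l\ne j_{l+1}$. The momentum $\xi_l$ lies on a circle of radius $r_l$ and has polar angle $\phi_l$. It is locally an analytic function of $\xi_0$. Let $\mathbb K_l$ be the field generated over $\mathbb C$ by the coordinates of $\xi_0,\dots,\xi_l$. A reflection does not enlarge this field. A refraction at the step $N$ adjoins a square root of
$$\Delta_N=r_N^2-r_{N-1}^2\sin^2(\phi_{N-1}-\gamma_{j_N}).$$
We prove by induction on $N$ that $\Delta_N$ is not a square in $\mathbb K_{N-1}$.

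Complexify the circles, start at a zero of $\Delta_N$, and construct a path backwards. A refraction at the step $l$ has two holomorphic inverse branches unless $r_{l-1}^2=r_l^2\sin^2(\phi_l-\gamma_{j_l})$. Call $\phi_l$ \emph{bad} if this equality holds at a refraction step $l$. If the step $l\ge2$ is a reflection, call $\phi_l$ bad if its mirror image $\phi_{l-1}$ is bad. Modulo $\pi$, a bad $\phi_l$ lies within $O(\sqrt\epsilon)$ of $\gamma'+\frac\pi2$, where
$$\gamma'=\gamma_{j_l}\quad\text{or}\quad\gamma'=2\gamma_{j_l}-\gamma_{j_{l-1}}$$
respectively. By \eqref{angles}, $\gamma'-\gamma_{j_{l+1}}\notin\frac\pi2\Z$.

The zeros of $\Delta_N$ lie near $\gamma_{j_N}+\frac\pi2$ modulo $\pi$, so they are not bad. The two inverse branches of a refraction at the step $l+1$ give angles $\phi$ and $2\gamma_{j_{l+1}}+\pi-\phi$, and these cannot both be bad. Hence we can always continue through points which are not bad.

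We obtain a path which depends holomorphically on $\phi_{N-1}$ near a zero of $\Delta_N$. Its initial point is not constant. All earlier quadratic extensions are proper by the inductive assumption. Therefore this path defines an embedding of $\mathbb K_{N-1}$ into the field of meromorphic germs in $\phi_{N-1}$. The zero of $\Delta_N$ is simple, because $r_N/r_{N-1}\notin\{0,1\}$. So $\Delta_N$ is not a square.

Thus $M_{s_N}\notin\mathbb K_{N-1}$ after a refraction, which gives (ii). If the path contains a refraction, then the last one shows that $\xi_N\notin\mathbb K_0$. Otherwise the path is a single reflection. In both cases $\xi_N\ne\xi_0$ almost everywhere. The maps $\iota_j$ preserve null sets, so (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rays}{\rm (iii)}]
Fix the energy. Let $\mathcal E$ be an invariant subset of positive measure of the circle of the zone $1$. Away from the directions $v_j^\perp$ and $v_l^\perp$, Snell's law gives, in $C^2$,
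$$\iota_l\iota_j(\phi)=\phi+\epsilon X_{jl}(\phi)+O(\epsilon^2),\qquad X_{jl}(\phi)=\tan(\phi-\gamma_l)-\tan(\phi-\gamma_j).$$
For $j\neq l$, the function $X_{jl}=-X_{lj}$ has no zeros. For every $\phi$ there is a pair $(j,l)$ such that $X_{jl}$ is regular at $\phi$ and $X_{jl}'(\phi)>0$. Indeed, the three numbers $\cos^2(\phi-\gamma_j)$ cannot all be equal, and if one of them vanishes then the other two differ by \eqref{angles}.

By compactness, there are $r,c,C>0$, independent of small $\epsilon$, with the following property. On every arc of length at most $r$, one of the maps $T=\iota_l\iota_j$ satisfies $1+c\epsilon\le T'\le1+C\epsilon$ and $|T''|\le C\epsilon$. Apply such maps successively to a short arc around a density point of $\mathcal E$, until the length exceeds $r$. The lengths of the intermediate arcs add up to $O(r/\epsilon)$, so the composition has uniformly bounded distortion. Shrinking the initial arc, we find an arc of length $r$ contained in $\mathcal E$ up to a null set.

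Take a maximal arc with this property containing it. If it had an endpoint, one of the maps $\iota_l\iota_j$ would move that endpoint outwards by a non-zero amount $O(\epsilon)$, contradicting maximality. So $\mathcal E$ has full measure. Finally, almost every state of the zone $0$ has a refraction edge leading to the zone $1$.
\end{proof}

\section{Escape from the zones}\label{escape section}

\begin{proof}[Proof of Theorem \ref{escape}]
{\bf Step 1: the trapped projection.} Let $p=\lim_tZ_t^*Z_t$ and $p_*=\lim_tZ_tZ_t^*$ in $q\cM q$. From $Z_t^*pZ_t=p$ we get $\tau(p)=\tau(pZ_tZ_t^*)$, and so $\tau(p(1-p_*))=0$. Thus $p\le{\rm supp}(p)\le p_*$. Since $\tau(p)=\tau(p_*)$, we conclude that $p=p_*$ is a projection. Every $Z_t$ acts unitarily on $pL_2$. We must arrange that $p=0$.

Put $(Lw)(t)=\Gamma_+Z_tw$. By \eqref{green}, $L$ extends to a contraction from $qL_2$ into square integrable functions on $\R_+$, and $\ker L=pL_2$. Note that $p\ne q$, since $\Gamma_+$ is not zero on the domain of $\cA^0$. Let $\cO_T$ be the closure of the range of $L$ in the space of functions on $[0,T]$.

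By \eqref{covariance}, $L$ intertwines right multiplication by $e_n$ with the action
$$(f\cdot e_n)(t)=e^{-it(a,n)}\varrho(n)f(t),$$
where $\varrho$ is the sum of the $\varrho_j$ over the outgoing walls. By polar decomposition, $\cO_T$ is a right $\cM$-module, and its von Neumann dimension is non-decreasing in $T$ and at most $1$. If $S_t$ denotes the delay by $t$, then
\begin{equation}\label{delay}
S_t(f\cdot e_n)=e^{it(a,n)}(S_tf)\cdot e_n.
\end{equation}

{\bf Step 2: choice of the network.} For a smooth unitary $u$, the elements $(uyu^*,uu_j)$ form another network. Its zone operator is unitarily equivalent to $\cA+V_u$, where $V_u=qu^*(a,D)(u)q$. The trace
$$d_i(u,a)=\inf_t\|e^{-it(\cA^0+V_u)}q_i\|^2$$
of its trapped projection is upper semicontinuous in $u$. So is $\int_{|a|=1}(d_0+d_1)\,da$. The smooth unitary group is a Baire space, so this integral has a point of continuity. Replacing the network, we assume that this point is $u=1$.

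{\bf Step 3: the first variation.} Let $X$ be $e_n+e_{-n}$ or $i(e_n-e_{-n})$, and let $u=e^{irX}$ with $r\to0$. By Step 2 and semicontinuity, $d_i(u,a)\to d_i(1,a)$ for almost every $a$, along a sequence of values of $r$. Fix such an $a$, and let $p_r$, $L^r$, $Z^r_t$ correspond to $\cA+V_u$. On $[0,T]$, the Duhamel formula reads
$$L^rw=Lw-i\int_0^TS_tL(V_uZ^r_tw)\,dt,\qquad V_u=ir\,q(a,D)(X)q+O(r^2).$$
Since $L^rp_r=0$, every weak limit point $p'$ of $p_r$ satisfies $Lp'=0$, so $p'\le p$. The traces agree, so $p_r\to p$ weakly.

Apply the Duhamel formula to $p_rw$ and divide by $r$. As $\cO_T$ is weakly closed and $(a,D)(e_n)=(a,n)e_n$, we obtain, for almost every $a$,
\begin{equation}\label{golden}
\int_0^TS_tL(qe_nZ_tw)\,dt\in\cO_T,\qquad n\ne0,\quad w\in pL_2,\quad T>0.
\end{equation}

{\bf Step 4: conclusion.} We have $e_nw=\alpha_{\zeta_n}(w)e_n$ with $\zeta_n=\theta(-n_2,n_1)$. By Kronecker's theorem, the pairs $(\zeta_n,(a,n))$ are dense in $\mathbb T^2\times\R$, unless $a$ lies in one of countably many directions. By \eqref{delay} and \eqref{golden}, it follows that
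$$\int_0^Te^{iEt}S_tL\big(q\alpha_\zeta(Z_tw)\big)dt\in\cO_T,\qquad E\in\R,\quad\zeta\in\mathbb T^2.$$
By uniqueness of the Fourier transform, the integrand lies in $\cO_T$ for every $t$. Since $Z_tpL_2=pL_2$, the module $\mathcal Y=q\alpha_\zeta(p)L_2$ satisfies $S_tL\mathcal Y\subset\cO_T$ for all $t<T$.

Fix $T_0$ and take $T=t+T_0$. Then $S_tL\mathcal Y$ lies in the kernel of the restriction map $\cO_{t+T_0}\to\cO_t$. This map has dense range, so its kernel has dimension $\dim\cO_{t+T_0}-\dim\cO_t$, which tends to $0$ as $t\to\infty$. On the other hand, by \eqref{delay}, the closure of $S_tL\mathcal Y$ has the same dimension as the closure of $L\mathcal Y$ on $[0,T_0]$. Hence $L\mathcal Y=0$, that is, $(q-p)\alpha_\zeta(p)=0$. Integrating over $\zeta$ gives $\tau(p)(q-p)=0$. As $p\ne q$, we get $p=0$.
\end{proof}

\section{The resolvent at high frequency}\label{resolvent section}

We prove Theorem \ref{resolvent}. Fix a free ultrafilter on the given sequence, and let $\mathscr H$ be the corresponding Hilbert space ultrapower of $L_2$. The operator $R$ and the algebra $C(\Tt)$ act on $\mathscr H$. The vectors whose functionals on $C(\Tt)$ extend normally to $\cM$ form a closed invariant subspace. On it, the action extends to a normal representation of $\cM$. We call these vectors \emph{normal}.

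\begin{lem}\label{averaging lemma}
Let $\Psi$ be a normal vector represented by a family such that $hD\Psi$ is bounded and $(k^2|hD|^2-k_i^2|hn|^2)\Psi\to0$. Then $Rb'\Psi=R\,\mathbb E(b')\Psi$ for all $b'\in\cM$.
\end{lem}

\begin{proof}
The operator $RH$ is bounded, so $R(h^2A-k_i^2|hn|^2)\to0$ in norm. Apply this operator to $b'k^2\Psi$ with smooth $b'$. By the Leibniz rule and the assumption, we get $R[k^2,b']\Psi=0$. By Kaplansky's theorem this holds for all $b'\in\cM$. Therefore $Re^{itk^2}b'e^{-itk^2}\Psi$ does not depend on $t$. The time averages of $e^{itk^2}b'e^{-itk^2}$ converge strongly to $\mathbb E(b')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{resolvent}]
{\bf Step 1: vertices.} Put $K_{s_0}=n$ and $K_s=K_{s^-}+\lfloor M_s(n)\rfloor v_{j(s)}$. Then $hK_s\to\xi_s$ and $\xi_s(n)-K_s\to\kappa_s$. Let $J_sw\in\mathscr H$ be the class of $we_{K_s}$. The maps $J_s$ are isometries which commute with $\cM$. Their ranges are mutually orthogonal, because distinct vertices have distinct momenta.

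Let $i'$ be the zone of $s$, and let $w=\chi w$ be smooth. Since $kw=k_{i'}w$ and $k_{i'}|\xi_s(n)|=k_i|n|$, we have
$$H(we_{K_s})=\big(k_{i'}k(\xi_s,D)w-(a_s,\kappa_s)w\big)e_{K_s}+o(1).$$
Write $(\xi_s,D)w=(\xi_s,D)(\chi)w+\chi(\xi_s,D)w$, and apply Lemma \ref{averaging lemma} to $J_sw$ and the first summand. With $\cA_s'=\cA_s-(a_s,\kappa_s)-z$, this gives
\begin{equation}\label{vertex}
J_sw=RJ_s\cA_s'w.
\end{equation}
By closure, \eqref{vertex} holds for all vectors of the first kind in Lemma \ref{zone lemma}(a).

{\bf Step 2: edges.} Consider the edge between $s^-$ and $s$, in the wall $j$. Extend its ray through both collars. Let $\cF_h$ be the canonical operator of the corresponding trajectory of
$$p(x,\zeta)=\tfrac12\big(k(x)^2|\xi_{s^-}(hn)+\zeta v_j|^2-k_i^2|hn|^2\big).$$
For a smooth compactly supported $\phi=(\phi_m(t))$ with finitely many modes, let $J\phi$ be the class of $\big(\Lambda_j(\cF_h\phi_m)_m\big)e_{K_{s^-}}$. By Fact \ref{maslov}, $J$ extends to an isometry, and $\pi_j(f)J\phi=J(f(x(t))\phi)$. The vectors $J\phi$ are normal, since $x(t)$ has at most one critical point.

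In the collar of $s^-$ we have $\zeta=0$. Normalise $\cF_h$ so that, for $\phi$ supported there,
$$J\phi=J_{s^-}\Lambda_jf,\qquad f=(2\pi/|\dot x|)^{1/2}\phi.$$
In the collar of $s$ we have $\zeta/h=M_s(n)$. Using $e_{lv_j}e_{mv_{j+1}}=e^{i\theta lm}e_{mv_{j+1}}e_{lv_j}$ with $l=\lfloor M_s(n)\rfloor$, we get there
$$J\phi=J_s\Lambda_jf,\qquad f_m=(2\pi/|\dot x|)^{1/2}e^{im\vartheta_s}e^{i\mu_s(x-x_s)}\phi_m.$$
Here $x_s=\pm\delta$ is the end of the collar at the wall. We have absorbed a unimodular constant into $J_s$. On a tree this can be done successively, and it does not affect \eqref{vertex}.

By the Leibniz rule and Fact \ref{maslov}, the family $(H-z)J\phi$ represents
$$J\Big(\big(-i\partial_t+k(x)^2(\xi(t),mv_{j+1}-\kappa_{s^-})-z\big)\phi_m\Big)_m+\sum_lkB_{j,l}\,J\big(k(x)\xi^l(t)\phi\big),$$
where $(\xi,D)=\sum_l\xi^lD_l$. After applying $R$, Lemma \ref{averaging lemma} allows us to replace $B_j$ by $\mathbb E(B_j)$. By Lemma \ref{commutant}, the latter acts as $\mathsf B_j(x)$ in the wall and as $q_{i'}B_jq_{i'}$ on a collar of the zone $i'$. In the collars we thus recover $\cA'_{s^-}$ and $\cA_s'$, by Lemma \ref{zone lemma}(a). The resulting identity extends by closure to all compactly supported $\phi$ for which $(-i\partial_t+mk^2(\xi,v_{j+1}))\phi_m$ is square integrable. Suppose that in the wall
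\begin{equation}\label{wall equation}
\big(-i\partial_t+k(x)^2(\xi(t),mv_{j+1}-\kappa_{s^-}+\mathsf B_j(x))-z\big)\phi_m=0,
\end{equation}
and let $w^-$ and $w^+$ be the vectors $\Lambda_jf$ corresponding to the two collar parts of $\phi$. Then
\begin{equation}\label{edge}
J\phi=R\big(J_{s^-}\cA'_{s^-}w^-+J_s\cA_s'w^+\big).
\end{equation}

{\bf Step 3: gluing.} Fix $f$ as in the definition of a cutoff, and decompose $w_s=\chi w_s+\sum_j\pi_j(f)w_s$. By Notation \ref{wave}, the two collar pieces at each edge are joined by a solution of \eqref{wall equation}. This solution is zero if the edge is directed towards the root.

Add up \eqref{vertex} for the vectors $\chi w_s$ with $|s|<N$, and \eqref{edge} for the edges with $|s|\le N$. We have $\cA'_{s_0}w_{s_0}=b$ and $\cA_s'w_s=0$ for $s\ne s_0$. Hence the sum $\Psi_N$ of the left hand sides satisfies
$$\Psi_N=RJ_{s_0}b+R\sum_{|s|=N}J_s\,[\cA_s,\pi_{j(s)}(f)]w_s.$$
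These commutators are uniformly bounded, so $\Psi_N\to RJ_{s_0}b$ by \eqref{decay}.

Apart from pieces in the walls and in the collars of depth $N$, the vector $\Psi_N$ equals $\sum_{|s|<N}J_sw_s$. The element $c$ annihilates the pieces in the walls and commutes with $\beta(hD)$ on $\mathscr H$. Also, $\beta(hD)J_s=\beta(\xi_s)J_s$. Letting $N\to\infty$, we obtain the assertion along the ultrafilter. Since the ultrafilter is arbitrary, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{decoherence}}\label{decoherence section}

For the zone $q=q_i$, a velocity $a$ and $\eta>0$, set
$$\varpi=2\eta\int_0^\infty e^{-2\eta t}Z_tZ_t^*\,dt\in q\cM q,\qquad\mathsf d_\eta(a)=\tau(\varpi).$$
The function $\mathsf d_\eta$ is continuous in each sector by Lemma \ref{zone lemma}(c). By Theorem \ref{escape}, it tends to $0$ almost everywhere as $\eta\to0$.

\begin{lem}\label{entrance}
Suppose that $j$ is the only incoming wall. Let $\Im z=\eta$, $f\in\ell_2$ and $w=\cV(z+\mu(a,v_j))(e^{im\vartheta}f_m)_m$. For every $c\in q\cM q$,
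$$\int_0^1\!\!\int_0^{2\pi}\langle w,cw\rangle\frac{d\vartheta}{2\pi}\,d\mu=\frac{2\pi\|f\|^2}{|(a,v_j)|}\,\tau\big((q-\varpi)c\big).$$
\end{lem}

\begin{proof}
Integration in $\vartheta$ removes the cross terms, so we may assume that $f=\delta_m$. By linearity, we may assume that $c=bb^*$ with $b\in q\cM$. By Parseval's identity, $\langle w,cw\rangle=\sum_n|\langle b,we_n\rangle|^2$. For $n=lv_j+l'v_{j+1}$, \eqref{covariance} shows that $(\cV(z)\delta_m)e_n$ is a unimodular multiple of $\cV(z+(a,n))\delta_{m+l'}$. Summation over $l$ unfolds the integral in $\mu$. The left hand side becomes
$$\frac1{|(a,v_j)|}\int_\R\|\cV(E+i\eta)^*b\|^2dE.$$
By \eqref{green}, $\|\cV(z)^*b\|=\|\Gamma_-((\cA^0)^*-\bar z)^{-1}b\|$. By Plancherel's theorem and \eqref{green}, the last integral equals
$$2\pi\int_0^\infty e^{-2\eta t}\Big(-\frac d{dt}\|Z_t^*b\|^2\Big)dt=2\pi\,\tau\big((q-\varpi)bb^*\big).\qedhere$$
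\end{proof}

\begin{lem}\label{equidistribution}
Let $(i,\xi)$ be generic, and let the edge from $s^-$ to $s$ be a refraction. Let $F$ be a continuous function of the phases of $s$ and of its ancestors, and let $\bar F$ be its mean over $(\mu_s,\vartheta_s)$. For every sufficiently small ball $B$ around $\xi$,
$$h^2\sum_{hn\in B}(F-\bar F)(\omega(n))\to0.$$
\end{lem}

\begin{proof}
Let $\Phi$ be analytic near $B$ and homogeneous of degree one, but not a linear form with integer coefficients. Then $\nabla\Phi\notin\Z^2$ almost everywhere. Every weak limit of the measures $h^2\sum_{hn\in B}e^{2\pi i\Phi(n)}\delta_{hn}$ has a bounded density. Shifting $n$ by a basis vector shows that this density is unchanged by multiplication by $e^{2\pi i\partial_l\Phi}$. So it vanishes, and $h^2\sum_{hn\in B}e^{2\pi i\Phi(n)}\to0$.

The phases of a vertex $s'$ are functions of $(M_{s'}\bmod1,\ \theta M_{s'}\bmod2\pi)$. This change of variables preserves Lebesgue measure and is continuous outside $\{M_{s'}\in\Z\}$. By the preceding paragraph, $M_{s'}(n)\bmod1$ either is equidistributed or takes finitely many values. In both cases the discontinuity does not affect the limit.

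It therefore suffices to consider a character which is non-trivial in the coordinates of $s$. It has the form $e^{2\pi i\Phi(n)}$, where $\Phi=\sum_{s'}(l_{s'}+l'_{s'}\frac\theta{2\pi})M_{s'}$ with integers $l_{s'},l'_{s'}$. The coefficient of $M_s$ is not zero, since $\theta/2\pi$ is irrational. By Theorem \ref{rays}(ii), $\Phi$ is not linear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decoherence}]
Assume that the lone wall of the states $(i,\xi)$, $\xi\in{\rm supp}\,\beta$, is incoming. In the other case we replace $A$ by $-A$. This reverses all rays and velocities, and the same argument applies.

{\bf Step 1: reduction to the resolvent.} Put $Q=c\beta(hD)$ and
$$\mathscr A_\eta(X)=2\eta\int_0^\infty e^{-2\eta t}e^{-ithA/2}Xe^{ithA/2}dt.$$
Computing in the eigenbasis, we get
\begin{equation}\label{variance}
\sum_\ell|\langle\psi_\ell,Q\psi_\ell\rangle|^2\le\Re\,\Tr\big(Q\mathscr A_\eta(Q^*)\big).
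\end{equation}
Choose a cutoff with $c=\chi c\chi$, and put $b_\pm=(\chi\pm c)/2$. By \eqref{commutator},
$$Q^*=b_+\beta(hD)b_+-b_-\beta(hD)b_-+O(h)$$
in operator norm, while the trace norm of $Q$ is $O(h^{-2})$. For $b=b_\pm$, Plancherel's theorem gives
\begin{equation}\label{plancherel}
\Tr\big(Q\mathscr A_\eta(b\beta(hD)b)\big)=\frac\eta\pi\int_\R\sum_n\beta(hn)\,G_h(n,E+i\eta)\,dE,
\end{equation}
where $G_h(n,z)=\langle R(be_n),QR(be_n)\rangle$. The vectors $H(be_n)$ are uniformly bounded, by the first computation in the proof of Theorem \ref{resolvent}. Hence $G_h=O((1+E^2)^{-1})$ for fixed $\eta$.

{\bf Step 2: averaging over the phases.} Since $\tau(c)=0$ and $\pm c\le\|c\|\chi$, we have
$$|\tau((q-\varpi)c)|\le\|c\|\min\{\mathsf d_\eta,\ \tau((q-\varpi)\chi)\}.$$
Also, $\tau((q-\varpi)\chi)\ge\tau(\chi)-\mathsf d_\eta$. Therefore
\begin{equation}\label{ratio}
|\tau((q-\varpi)c)|\le C\,\mathsf d_\eta\,\tau((q-\varpi)\chi),\qquad C=2\|c\|/\tau(\chi).
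\end{equation}
Put $\beta'(\xi)=C|\beta(\xi)|\,\mathsf d_\eta(k_i^2\xi)$. Define $G_h'$ as $G_h$, with $Q'=\chi\beta'(hD)$ in place of $Q$.

Fix $z$, and regard $G_h$ and $G_h'$ as bounded step functions of $\xi=hn$. Pass to a subsequence along which they converge weak$^*$ to $G$ and $G'$. Let $\xi$ be a Lebesgue point of both such that $(i,\xi)$ is generic. Then $G(\xi)$ is obtained by averaging $G_h$ over $hn\in B(\xi,r)$ and letting first $h\to0$ and then $r\to0$. By Theorem \ref{resolvent}, compactness of the space of phases and \eqref{decay}, we may replace $G_h$ in this average by finitely many terms of
$$\sum_s\beta(\xi_s)\langle w_s,cw_s\rangle\Big|_{\omega=\omega(n)},$$
with an arbitrarily small error. The same applies to $G'$.

Consider a non-zero term with $s\ne s_0$. The edge from $s^-$ is then the lone edge of $s$, and so it is a refraction. By Lemma \ref{equidistribution}, we may replace this term by its mean over $(\mu_s,\vartheta_s)$. That mean is computed in Lemma \ref{entrance}. By \eqref{ratio}, its modulus does not exceed the corresponding mean for $G'$. All terms for $G'$ are non-negative, so
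\begin{equation}\label{pointwise}
|G(\xi)|\le\|c\|\,\|\beta\|_\infty\|w_{s_0}\|^2+G'(\xi).
\end{equation}

{\bf Step 3: conclusion.} By Plancherel's theorem,
$$\frac\eta\pi\int_\R\|w_{s_0}\|^2dE=2\eta\int_0^\infty e^{-2\eta t}\|Z_tb\|^2dt\le\|b\|_\infty^2\,\mathsf d_\eta(k_i^2\xi).$$
Apply \eqref{plancherel} with $Q'$ and $|\beta|$. The left hand side is bounded by a constant times the trace norm of $Q'$, hence by $C'\sum_n\beta'(hn)$.

Now multiply \eqref{pointwise} by $|\beta(\xi)|$, integrate in $\xi$, and use Fatou's lemma in $E$. Together with \eqref{variance} and \eqref{plancherel}, this gives
$$\limsup_{h\to0}h^2\sum_\ell|\langle\psi_\ell,Q\psi_\ell\rangle|^2\le C''\int|\beta(\xi)|\,\mathsf d_\eta(k_i^2\xi)\,d\xi,$$
where $C''$ does not depend on $\eta$. The right hand side tends to $0$ as $\eta\to0$.
\end{proof}

\section{Proof of the main result}\label{final section}

Take the network of Theorem \ref{escape} and $\epsilon$ as in Theorem \ref{rays}. For each $h$, let $T_h$ be the projection onto the span of an arbitrary set of eigenvectors $\psi_\ell$ with $h^2\lambda_\ell\le1$. Then $\Tr(T_h)=O(h^{-2})$.

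Consider the functionals $b\otimes\beta\mapsto h^2\Tr(T_hb\beta(hD))$. By the Cauchy-Schwarz inequality for Hilbert-Schmidt norms, their limit points are bounded on $L_2(\R^2;L_2)$. So every sequence $h\to0$ has a subsequence along which
$$h^2\Tr\big(T_hb\beta(hD)\big)\to\int\beta(\xi)\,\tau(\sigma(\xi)b)\,d\xi$$
for some $\sigma$ and all smooth $b$ and $\beta\in C_c^\infty(\R^2\setminus0)$. Testing with $b\beta(hD)b^*$ and $\beta\ge0$ shows that $0\le\sigma\le1$.

\begin{lem}\label{symbol lemma}
There is a scalar function $F\ge0$ such that $\sigma(\xi)=F(k^2|\xi|^2)$ almost everywhere.
\end{lem}

\begin{proof}
We have $\Tr(T_h[A,b\beta(hD)])=0$. By \eqref{commutator}, the leading term of this identity shows that $\sigma(\xi)$ commutes with $k$. So $\sigma(\xi)$ has the form described in Lemma \ref{commutant}.

By Theorem \ref{decoherence} and the Cauchy-Schwarz inequality, $\tau(\sigma(\xi)c)=0$ almost everywhere, for each self-adjoint $c\in\cS_i$ of trace zero. Such elements span a dense subspace of the trace zero part of $q_iL_2q_i$. Hence $q_i\sigma(\xi)=\sigma_i(\xi)q_i$ with scalar functions $\sigma_i$. Consequently, $\sigma(\xi)$ commutes with every $\pi_j(f)$, and
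$$\sigma(\xi)\pi_j(f)=\pi_j\big(\sigma^j(\cdot,\xi)f\big),$$
where the scalar function $\sigma^j(x,\xi)$ equals $\sigma_i(\xi)$ for $x\in C_i$.

Now take $b=\pi_j(f)$ with $f\in C_c^\infty(I)$. This element commutes with $k$. By \eqref{commutator}, up to $O(h)$, the operator $ih[A,b\beta(hD)]$ has the symbol
$$2\beta\,k\,i(\xi,D)(b)\,k-|\xi|^2\,b\sum_l\partial_l\beta\;iD_l(k^2).$$
We have $iD(\pi_j(f))=v_j\pi_j(f')+i[B_j,\pi_j(f)]$. The commutator has zero trace against every element commuting with $\pi_j(f)$. We also have $bD(k^2)=D(\pi_j(fk^2))-D(b)k^2$. Pairing the symbol with $\sigma$, we therefore obtain
$$\iint\sigma^j(x,\xi)\Big(k^2(\xi,v_j)\partial_x-kk'|\xi|^2\,v_j\cdot\nabla_\xi\Big)\big(f(x)\beta(\xi)\big)\,dx\,d\xi=0.$$
The vector field here is that of \eqref{flow}, and it is divergence free. So $\sigma^j$ is constant along almost every ray.

It follows that the function $(i,\xi)\mapsto\sigma_i(\xi)$ is invariant under all $\iota_j$. By Theorem \ref{rays}(iii), it is a function $F$ of the energy. Almost every ray in a wall reaches a collar, so $\sigma^j(x,\xi)=F(k(x)^2|\xi|^2)$ as well.
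\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P$ have order zero, and let $0\le\beta\le1$ be as above. Since $Pe_n=(\rho_0(n)+O(|n|^{-1}))e_n$, we have
$$h^2\Tr\big(T_hP\beta(hD)\big)\to\int\beta\,\tau(\sigma\rho_0)\,d\xi.$$
The operator $|hD|T_h$ is uniformly bounded, and $\Tr\,1_{\{|hD|<r\}}=O(r^2h^{-2}+1)$. Hence $\limsup_hh^2\|(1-\beta(hD))T_h\|_{\rm HS}^2$ tends to $0$ as $\beta$ increases to $1$. So the factor $\beta$ may be removed.

By Lemma \ref{symbol lemma} and the spectral theorem,
$$\int_0^\infty F(k^2r^2)\,r\,dr=\tfrac12k^{-2}\int_0^\infty F(t)\,dt.$$
Since $\nu$ is proportional to $k^{-2}$, polar coordinates give $\int\tau(\sigma\rho_0)d\xi=\Omega(P)\int\tau(\sigma)d\xi$. The sequence $h\to0$ was arbitrary, so
$$h^2\Tr\big(T_h(P-\Omega(P))\big)\to0$$
for every choice of the projections $T_h$.

Let $P$ be self-adjoint. Choose $T_h$ according to the sign of $\langle\psi_\ell,P\psi_\ell\rangle-\Omega(P)$. This gives
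$$h^2\sum_{h^2\lambda_\ell\le1}\big|\langle\psi_\ell,P\psi_\ell\rangle-\Omega(P)\big|\to0.$$
By linearity the same holds for every $P$. Thus $\langle\psi_\ell,P\psi_\ell\rangle\to\Omega(P)$ along a set of indices of density one. The operators of order zero form a separable Fr\'echet space on which $\Omega$ and the operator norm are continuous. A diagonal argument now gives one set of density one which serves all $P$.
\end{proof}

\end{document}
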